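\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\NC}{\mathsf{NC}}
\newcommand{\DynFO}{\mathsf{DynFO}}
\newcommand{\FOar}{\mathsf{FO}(\le,+,\times)}
\newcommand{\DynFOar}{\mathsf{DynFO}(\le,+,\times)}
\newcommand{\BMMSize}{\mathsf{BMMSize}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\rank}{rank}

\title{Bipartite Matching is in DynFO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The size of a maximum matching can be maintained by first-order update formulas if the dynamic program is given non-uniform advice~\cite{DKMSZ18}. Without advice this has been achieved only for restricted graphs, notably bipartite graphs from classes whose non-zero circulation weights are computable in $\NC$~\cite{DGJMST21}.

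We remove the advice for all bipartite graphs. The size of a maximum bipartite matching is in $\DynFOar$, even under $O(\frac{\log n}{\log\log n})$ edge changes per step. The same bound follows for minimum bipartite vertex cover and for the value of a maximum flow in arbitrary directed graphs with unit capacities.

The main step is a static derandomization theorem. Given a bipartite graph with a perfect matching, we compute in $\NC$ one integer substitution for its Edmonds matrix that has the correct rank after every deletion of polylogarithmically many vertices.
\end{abstract}

\section{Introduction}

When a large graph is edited a few edges at a time, one would like to repair the answer to a query instead of computing it again. Patnaik and Immerman~\cite{PI97} asked for which queries the repair can be expressed in first-order logic with the help of stored relations. These queries form the class $\DynFO$. With built-in arithmetic one obtains $\DynFOar$, whose updates are exactly the uniform $\mathsf{AC}^0$ computations~\cite{BIS90}.

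Datta, Kulkarni, Mukherjee, Schwentick and Zeume~\cite{DKMSZ18} placed directed reachability in $\DynFO$ by maintaining the rank of a matrix. The size of a maximum matching is also a rank, but of a matrix of indeterminates. They obtained values for the indeterminates from the Isolation Lemma, and so proved only a \emph{non-uniform} bound for matching. Uniform bounds are known for bounded treewidth~\cite{DMSVZ19}. Datta, Gupta, Jain, Mukherjee, Sharma and Tewari~\cite{DGJMST21} proved one for bipartite graphs from every class with non-zero circulation weights in $\NC$, such as planar and bounded genus graphs, under $O(\frac{\log n}{\log\log n})$ changes. Dense graphs have no polynomially bounded weights of this kind.

Recently Chatterjee, Ghosh, Gurjar, Raj and Thierauf~\cite{CGGRT26} proved that bipartite matching is in $\NC$; see also~\cite{KS26}. Their criterion represents an edge by a block of polynomial dimension, so the dynamic rank algorithms cannot follow even one edge change. We use their algorithm for precomputation and obtain a uniform bound without any restriction on the bipartite graph. Let $\BMMSize$ ask for the size of a maximum bipartite matching.

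\begin{theorem}\label{thm:main}
$\BMMSize$ is in $\DynFOar$ under $O(\frac{\log n}{\log\log n})$ edge changes per step.
\end{theorem}

\begin{corollary}\label{cor:main}
The following are in $\DynFOar$ under $O(\frac{\log n}{\log\log n})$ edge changes:
\begin{enumerate}[(a)]
\item a minimum vertex cover of a bipartite graph, and the set of edges that lie in some maximum matching;
\item the maximum number of edge-disjoint $s$-$t$ paths in a directed graph, for all $s\ne t$.
\end{enumerate}
Under single edge changes, whether a bipartite graph has a perfect matching on its non-isolated vertices is in $\DynFO$, without built-in relations.
\end{corollary}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Problem & Graphs & Bound\\
\hline
$\BMMSize$ & non-zero circulation weights in $\NC$ & uniform~\cite{DGJMST21}\\
Matching size & all & non-uniform~\cite{DKMSZ18,DGJMST21}\\
$\BMMSize$ & all bipartite & \framebox{uniform}\\
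Reachability & all directed & uniform~\cite{DKMSZ18,DMVZ18}\\
Unit-capacity flow value & all directed & \framebox{uniform}\\
\hline
\end{tabular}
\caption{Earlier and \framebox{new} first-order update bounds for $O(\frac{\log n}{\log\log n})$ changes.}
\end{table}

The program maintains the size of a maximum matching, not the matching itself. It rests on the following static result, in which $\nu$ denotes the matching number.

\begin{theorem}\label{thm:static}
There is a constant $d_0$ such that, for every integer $c\geq1$, uniform circuits of polynomial size and depth $O(\log^{d_0}n)$ solve the following problem. Given a bipartite graph $\Gamma$ on $n$ vertices with a perfect matching, compute an integer matrix $T$, with rows and columns indexed by the two sides and supported on the edges, such that for every set $S$ of at most $\log^c n$ vertices, deleting the rows and columns in $S$ leaves a matrix of rank $\nu(\Gamma-S)$.
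\end{theorem}

There are superpolynomially many sets $S$. The deterministic constructions we know for the related task of representing gammoids and transversal matroids take time $n^{O(r)}$ for rank $r$~\cite{MPRS20}, or quasipolynomial time~\cite{LMPSZ18}.

\paragraph*{Main Technical Contributions}
If a substitution gives a singular matrix although the graph has a perfect matching, we can repair it by turning some entries back into indeterminates. This is the viewpoint of matrix completion and mixed matrices~\cite{Gee99,Mur00}. We measure a substitution by the number of entries needed.

(1) \emph{Polynomially many tests make every repair small.} By duality, a large repair gives a long sequence of levels across which the inverse matrix has low rank. Using a directed expander decomposition, we find a precomputed flow that absorbs all but a $(\log n)^{-1/10}$ fraction of this rank on a shorter sequence. As the rank is polylogarithmic, constantly many rounds give a contradiction. The decomposition combines the cut-matching game~\cite{KRV09,Lou10} with the exchange argument used for expander hierarchies in~\cite{LPS25,HSW25}.

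(2) \emph{Small repairs can be isolated with $O(\log n)$ bits.} We reward randomly sampled edges in several steps, each with a short seed. Since one step has few possible seeds, the analysis can set aside the obstacles created by all of them. This leaves so few relevant edges that the quasipolynomial isolation of~\cite{FGT16,GT17} has polynomial cost. Applying quasipolynomial isolation to a small set of edges is an idea from~\cite{DKMTVZ20,DGJMST21}. Small families of isolating weights for paths also underlie Hoza's recent proof that $\mathsf{NL}=\mathsf{UL}$ (see~\cite{PV26}); we do not use that result.

\paragraph*{Organization}
Section~\ref{sec:prelims} fixes notation. Sections~\ref{sec:iso} and~\ref{sec:tests} contain contributions (2) and (1), with one proof from each deferred to the appendix. Section~\ref{sec:static} combines them into Theorem~\ref{thm:static}, and Section~\ref{sec:dyn} gives the dynamic program. Section~\ref{sec:concl} lists what remains open.

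\section{Preliminaries and Notations}\label{sec:prelims}

We assume that $n$ is sufficiently large, since bounded sizes can be treated by exhaustive search.

\paragraph*{Dynamic Complexity}
A dynamic program works over a fixed domain of size $n$ and starts with empty relations. After each change, first-order formulas redefine its auxiliary relations, one of which holds the answer. In $\DynFOar$ the formulas may use an order on the domain with its addition and multiplication. A bipartite graph is a binary relation, read as a graph between two copies of the domain. This includes undirected graphs that are only promised to be bipartite, since reading such a graph in this way doubles its matching number.

In $\FOar$ one can count and enumerate sets of polylogarithmic size, add and multiply polylogarithmically many numbers of polylogarithmic length, and compute modular powers of $O(\log n)$-bit numbers~\cite{HAB02}. One can also compute determinants of dimension $O(\frac{\log n}{\log\log n})$ modulo a prime of magnitude $n^{O(1)}$~\cite{DMVZ18}. An $\NC$ computation can be carried out by iterating a first-order formula polylogarithmically often~\cite{Imm99}.

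\begin{proposition}[\cite{CGGRT26}]\label{prop:nc}
A perfect matching of a bipartite graph, if there is one, can be found in $\NC$.
\end{proposition}

By standard reductions the same holds for maximum bipartite matchings, and for maximum families of disjoint paths and minimum vertex separators in digraphs.

\paragraph*{Matrices}
Let $\Gamma=(V,E)$ be bipartite with sides $V^+,V^-$. The ends of an edge $e$ are $e^+\in V^+$ and $e^-\in V^-$. For a set $X$ of vertices or edges, $X^+$ and $X^-$ are its vertices on the two sides. A \emph{$\Gamma$-matrix} has rows $V^+$ and columns $V^-$ and is zero outside $E$. Ranks of polynomial matrices are taken over the field of rational functions. We write $A[X]$ for $A[X^+,X^-]$, so that $\rank A[X]\le\nu(\Gamma[X])$. If $A[X]$ is nonsingular, $P\subseteq X^-$ and $Q\subseteq X^+$, the nullity theorem gives
\begin{equation}\label{eq:nullity}
\rank A[X]^{-1}[P,Q]=\rank A[X\setminus(P\cup Q)]+|P|+|Q|-|X^+|.
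\end{equation}
A matrix \emph{dominates} $A$ if each of its submatrices has at least the rank of the corresponding submatrix of $A$. The \emph{merge} of $A_1,\dots,A_r$ is $\sum_j\prod_{l\ne j}(x-l)A_j$, where $x$ is a new indeterminate. It dominates every $A_j$.

\paragraph*{Matched sets}
A \emph{matched set} is a set $X\subseteq V$ with a perfect matching $N$ of $\Gamma[X]$. Its \emph{nodes} are the edges of $N$, and every other edge $u^+v^-$ of $\Gamma[X]$ is an \emph{arc} $u\to v$. We identify a set of nodes with the set of their vertices. A \emph{linkage} is a family of node-disjoint directed paths, where single nodes count as paths. \emph{Switching} a linkage exchanges matching and non-matching edges along its paths. This gives a new matched set, in which a path from $u$ to $v$ has lost $u^-$ and $v^+$.

A node set $U\subseteq Z$ is \emph{convex} in $Z$ if every path in $Z$ between nodes of $U$ stays in $U$. Suppose that $A[Z]$ is nonsingular.
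\begin{enumerate}[(F1)]
\item The entry $A[Z]^{-1}[u^-,v^+]$ is zero unless $u$ reaches $v$ in $Z$. If $U$ is convex in $Z$, then $A[Z]^{-1}[U^-,U^+]=A[U]^{-1}$. Here only arcs with non-zero entries matter.
\item If $A[Z]^{-1}[U^-,W^+]$ has rank $q$, then $Z$ has a linkage of $q$ paths from $U$ to $W$.
\end{enumerate}
The first fact is inversion of a block triangular matrix. For the second, apply~\eqref{eq:nullity} to a nonsingular $q\times q$ submatrix and compare the resulting matching with $N$.

\paragraph*{Levels}
A \emph{level function} on $X$ is a map $\lambda:X\to\mathbb Z$ with $\lambda(e^-)\le\lambda(e^+)$ for all edges of $\Gamma[X]$. A \emph{band} is a finite interval of levels. The notations $X_i$, $X_I$ and $X_{<i}$ select vertices by level. A path from $u$ to $v$ \emph{crosses} level $i$ if $\lambda(u^-)<i<\lambda(v^+)$. For $I=[i,j]$ put
\[
\rho_A(X,I)=\rank A[X_I]-|X^+_{\le j}|+|X^-_{<i}|,
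\]
and write $\rho_A(X,i)$ when $i=j$. All non-zero entries of $A[X^+_{\le j},X^-_{\ge i}]$ lie in $A[X_I]$. So for nonsingular $A[X]$, equation~\eqref{eq:nullity} gives
\begin{equation}\label{eq:rho}
\rho_A(X,I)=\rank A[X]^{-1}[X^-_{<i},X^+_{>j}]\ \ge 0 .
\end{equation}

\section{Isolation for Small Completions}\label{sec:iso}

Let $T$ be a $\Gamma$-matrix and let $\Gamma[X]$ have a perfect matching. A \emph{completion} of $X$ is a matching $\Phi$ of $\Gamma[X]$ such that $T[X\setminus V(\Phi)]$ is nonsingular; the empty matrix counts as nonsingular. Let $\mu(T,X)$ be the minimum size of a completion. Thus $\mu(T,X)=0$ exactly when $T[X]$ is nonsingular.

Let $\M$ be the column matroid of $(\mathrm{Id}\mid T[X])$, with the columns of $\mathrm{Id}$ labelled by $X^+$. A matching $\Phi$ is a completion if and only if
\[
\beta(\Phi)=\Phi^+\cup(X^-\setminus\Phi^-)
\]
is a base of $\M$. More generally, for a matroid $\M'$ on $X$ and an edge set $E'$, a \emph{solution} is a matching $\Phi\subseteq E'$ for which $\beta(\Phi)$ is a base of $\M'$. Solutions are the integral flows on the arcs $e^+\to e^-$ whose boundary lies in the base polytope translated by $-\mathbf 1_{X^-}$. The optimality criterion for submodular flows therefore reads as follows.

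\begin{proposition}[{\cite[Section 5]{Fuj05}}]\label{prop:dual}
Suppose a solution exists, and let $u:E'\to\mathbb Z$. There is a \emph{potential} $p:X\to\mathbb Z$ with $p(e^-)-p(e^+)\le u(e)$ for all $e\in E'$, such that a solution $\Phi$ has minimum weight if and only if all its edges are \emph{tight} (satisfy equality) and $\beta(\Phi)$ is a base of maximum $p$-weight.
\end{proposition}

Since $p(\beta(\Phi))=p(X^-)-\sum_{e\in\Phi}(p(e^-)-p(e^+))$, any $p$ satisfying the inequalities is a potential as soon as one solution is tight and has a base of maximum weight.

Let $\pi$ be a potential for completions under unit weights. Put $\lambda=\pi$ on $X^+$ and $\lambda=\pi-1$ on $X^-$. This is a level function, and each edge of a minimum completion $\Phi$ has both ends on one level. Let $\Phi_i$ consist of its edges on level $i$.

\begin{lemma}\label{lem:levels}
We have $\rho_T(X,i)=-|\Phi_i|$. Moreover, for every base $\beta$ of maximum $\pi$-weight, the matrix $T[X_i^+\setminus\beta,\,X_i^-\cap\beta]$ has the same rank as $T[X_i]$.
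\end{lemma}
\begin{proof}
The set $R=\{\pi>i\}=X^+_{>i}\cup X^-_{\ge i}$ has rank $|X^+_{>i}|+\rank T[X_i]$ in $\M$, and every base of maximum weight contains this many elements of $R$. Also $|\beta(\Phi)\cap R|=|X^-_{\ge i}|-|\Phi_i|$. As $|X^+|=|X^-|$, the first statement follows.

The matrix $T[X^+\setminus\beta,X^-\cap\beta]$ is nonsingular. Keep its columns of level at least $i$ and delete its rows of level greater than $i$. The remaining non-zero entries lie on level $i$, and the remaining rank is at least $|X^-_{\ge i}\cap\beta|-|X^+_{>i}\setminus\beta|=|\beta\cap R|-|X^+_{>i}|=\rank T[X_i]$.
\end{proof}

For the rest of the paper put
\[
b=\lfloor(\log n)^{1/8}\rfloor,\qquad \mu_0=2^b .
\]
Level $i$ is \emph{thin} if $\rho_T(X,i)=0$ or $\nu(\Gamma[X_i])\le\rank T[X_i]+\mu_0$. The next lemma is proved in Appendix~\ref{app:iso}.

\begin{lemma}\label{lem:iso}
One can compute in $\NC$ polynomially many weight functions $E\to\{0,\dots,n^{O(1)}\}$, independent of $T$ and $X$, with the following property. Suppose that $\mu(T,X)\le\mu_0$ and that, for some potential $\pi$, among any $b$ consecutive levels one is thin. Then one of the functions has a unique minimizer among the completions of minimum size.
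\end{lemma}

For each of these functions $w$, form the $\Gamma$-matrix with entries $z^{w(e)}$, and let $\Omega$ be the merge of these matrices. Define $T^\sharp=T+\varepsilon\Omega$, using three new indeterminates in all. The matrix $T^\sharp$ dominates $T$.

\begin{lemma}\label{lem:sharp}
Suppose that $\mu(T,X)\le\mu_0$. Then $\mu(T^\sharp,X)\le\mu(T,X)/b$. Under the hypotheses of Lemma~\ref{lem:iso}, $T^\sharp[X]$ is nonsingular.
\end{lemma}
\begin{proof}
For the second statement, specialize $\Omega$ to the isolating function $w$. Up to a rescaling of $\varepsilon$, the determinant becomes $\sum_\Phi\pm\varepsilon^{|\Phi|}z^{w(\Phi)}\det T[X\setminus V(\Phi)]$. The term of the isolated completion cannot cancel.

For the first statement, take a minimum completion $\Phi$. Some residue class of levels modulo $b$ carries a set $\Phi'$ of at most $|\Phi|/b$ of its edges. Let $X'=X\setminus V(\Phi')$. Adding $\Phi'^+$ to a base for $X'$ gives a base for $X$. Hence $\pi$ restricts to a potential for $X'$, with minimum completion $\Phi\setminus\Phi'$. By Lemma~\ref{lem:levels}, all levels in the residue class are thin for $X'$. So $T^\sharp[X']$ is nonsingular, that is, $\Phi'$ is a completion for $T^\sharp$.
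\end{proof}

\section{Small Completions from Static Tests}\label{sec:tests}

Fix $c$, put $K=\lfloor\log^c n\rfloor+1$, and let $N$ be a perfect matching of $\Gamma$. This section proves the following lemma. Nodes and linkages in its statement refer to $(V,N)$.

\begin{lemma}\label{lem:tests}
In polynomial size and depth $O(\log^{O(1)}n)$, with an exponent of $\log n$ independent of $c$, one can compute a $\Gamma$-matrix $T_0$ over $\mathbb Z[x]$ such that $T_0[Z]$ is nonsingular for all node sets $Z$ and, for some $\Lambda=(K\log n)^{O(1)}$:
\begin{enumerate}[(a)]
\item for every linkage of $\Lambda^8$ paths, with first nodes $U$ and last nodes $W$, there is a set $S\subseteq U^-\cup W^+$ with $|S^+|=|S^-|=K$ such that $V\setminus S$ has a completion of size at most $\Lambda^5$;
\item if $|S^+|=|S^-|\le K$ and $\Gamma-S$ has a perfect matching, then $\mu(T_0,V\setminus S)\le\mu_0$.
\end{enumerate}
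\end{lemma}

\subsection{Construction of the tests}

A \emph{dissection} of a matched set is a binary tree of node sets, called \emph{blocks}, whose root contains all nodes. Each non-empty block $Y$ is partitioned into a \emph{separator} and two children $Y_1,Y_2$ of size at most $\frac34|Y|$, with no arc from $Y_2$ to $Y_1$. It has $h=O(\log n)$ different depths. We prove the next lemma in Appendix~\ref{app:diss}.

\begin{lemma}\label{lem:diss}
For a matched set one can compute in $\NC$ a dissection and a list of linkages, including the linkage of all single nodes, with the following property. For every $K\geq 1$, level function and band $I$, if each level of $I$ is crossed by at most $K$ paths of each listed linkage, then the vertices of each separator meet at most $K\log^{O(1)}n$ levels of $I$.
\end{lemma}

For a block $Y$ and $s,t\in Y\cup\{*\}$, the \emph{region} $[s,t]_Y$ consists of the nodes that are reachable from $s$ and reach $t$ within $Y$. The symbol $*$ imposes no condition. For all regions $Z,U,W$ with $U,W\subseteq Z$, compute a maximum linkage from $U$ to $W$ in $Z$. The matched sets obtained from $Z$ by switching these linkages are the \emph{successors} of the given matched set.

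Start from $(V,N)$ and take successors for $d=10c+1$ generations. For each matched set $X$ obtained, including $V$, we use two kinds of \emph{test matrices}, padded with zeros.
\begin{itemize}
\item For each linkage computed for $X$, here or in Lemma~\ref{lem:diss}, take the $0/1$ matrix of the nodes of $X$ together with the arcs of the linkage. These edges form a forest, so the rank of each submatrix equals the matching number of its support.
\item For each depth $j$, take the matrix $P_j$ with entry $n$ on every node and entry $-1$ on every arc inside a block of depth $j$. By the geometric series, $P_j[X]^{-1}[u^-,v^+]\ne0$ if and only if $u$ reaches $v$ along such arcs.
\end{itemize}
Let $T_0$ be the merge of all test matrices. By Proposition~\ref{prop:nc} it is computable within the stated bounds. The linkage of single nodes shows that $T_0[Z]$ is nonsingular for every node set $Z$ of every generated matched set.

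\begin{lemma}\label{lem:local}
There is an integer $\Lambda=(K\log n)^{O(1)}$, with $\Lambda\ge10K^2$, such that the following holds. Let $X$ be a generated matched set with a level function, and let $\rho_{T_0}(X,i)\le K$ for all $i$ in a band $I$. For every $g\in I$, every block $Y$ has a partition into a set $F$ and blocks $Y_1,\dots,Y_r$, $r\le\Lambda$, such that:
\begin{itemize}
\item the vertices of $F$ meet fewer than $\Lambda$ levels of $I$;
\item no arc leads from $Y_j$ to $Y_l$ with $l<j$;
\item no $Y_j$ contains a path that crosses $g$.
\end{itemize}
Moreover, each level of $I$ is crossed by at most $K$ paths of each linkage computed for $X$.
\end{lemma}
\begin{proof}
By domination, $\rho_A(X,i)\le K$ for each test matrix $A$ of $X$. If $q$ paths of a linkage cross $i$, their ends select a nonsingular diagonal $q\times q$ submatrix of the inverse of its test matrix. So $q\le K$ by~\eqref{eq:rho}, and Lemma~\ref{lem:diss} applies.

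Call a block \emph{open} if it contains a path that crosses $g$. The same argument with $P_j$ shows that at most $K$ blocks of depth $j$ are open. Starting with $Y$, replace every open block by its two children and put its separator into $F$. This happens at most $Kh$ times.
\end{proof}

\subsection{Large linkages}

\begin{lemma}\label{lem:wide}
Let $\rho_{T_0}(V,i)\le K$ on a band $I$ of $2\Lambda^3+3$ levels. Then there is no linkage of $\Lambda^8$ paths each of which crosses every level of $I$.
\end{lemma}
\begin{proof}
Suppose there is one. At most $K$ single nodes cross any one level. Discard the at most $K|I|$ paths that contain such a node. Let $g$ be the middle level of $I$, and apply Lemma~\ref{lem:local} to the root block and the level $g-1$. The first $\Lambda^3$ levels contain a band $J$ of $\Lambda$ levels that $F$ does not meet.

On each path, consider the subpath from the last node with $\lambda(v^-)<\min J$ to the next node with $\lambda(v^+)>\max J$. Each of its nodes has a vertex in $J$. So it avoids $F$ and has fewer than $\Lambda$ arcs between different blocks $Y_j$. For each $i\in J$, the same rule selects a part of this subpath that crosses $i$ and whose arcs have both ends on level $i$. One of these $\Lambda$ parts lies inside a single block.

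For a $\Lambda^{-2}$ fraction of the paths, the level $i$ and the block $Y$ are the same. Let their parts run from $s_l$ to $t_l$, and let $j$ be the depth of $Y$. The matrix $(P_j^{-1}[s_l^-,t_{l'}^+])_{l,l'}$ has a non-zero diagonal and rank at most $K$. At most $K$ rows span all its rows, so their supports cover all its columns. Hence some region $U=[s_l,*]_Y$ meets a $\Lambda^{-3}$ fraction of the paths. No path in $Y$ crosses $g-1$, so all vertices of $U$ have level at most $g-1$.

Keep these paths, from a node of $U$ onwards. Apply the symmetric argument to the last $\Lambda^3$ levels and the level $g+1$. It gives a region $W=[*,t]_{Y'}$, all of whose vertices have level at least $g+1$, that meets a $\Lambda^{-3}$ fraction of them. The computed linkage from $U$ to $W$ in $V$ thus has at least $(\Lambda^8-K|I|)/\Lambda^6>K$ paths. All of them cross $g$, contradicting Lemma~\ref{lem:local}.
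\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tests}(a)]
Add $K$ new rows adjacent to all of $U^-$ and $K$ new columns adjacent to all of $W^+$, with distinct new indeterminates as entries. The enlarged graph has a perfect matching. Take a minimum completion $\Phi$ for it, with the level function of Section~\ref{sec:iso}. Let $a_i$ be the number of new rows of level at most $i$, minus the number of new columns of level less than $i$. Deleting the new vertices does not increase a rank, so Lemma~\ref{lem:levels} gives
\[
0\le\rho_{T_0}(V,i)\le a_i-|\Phi_i|\le K .
\]
In particular $|\Phi_i|\le K$. If $\Phi_i\ne\emptyset$, then $a_i\ge1$, so there are a new row of level at most $i$ and a new column of level at least $i$. By adjacency, $\lambda\le i$ on $U^-$ and $\lambda\ge i$ on $W^+$. Thus all the given paths cross all levels strictly between the first and the last level of $\Phi$. By Lemma~\ref{lem:wide}, $|\Phi|\le K(2\Lambda^3+4)\le\Lambda^5$.

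Expand the non-zero determinant left by $\Phi$ along its new rows and columns, and take a non-zero term. Let $S$ consist of the old vertices assigned to new ones by this term or by $\Phi$. The old edges of $\Phi$ form a completion of $V\setminus S$.
\end{proof}

\subsection{Chains}

We turn to part (b). Fix $S$, let $H=V\setminus S$, and take a minimum completion $\Phi$ of $H$ with its level function. Extend the level function to $V$ by placing $S^+$ above and $S^-$ below all levels of $H$. Let $T'$ arise from $T_0$ by adding a new indeterminate $y_e$ to the entry of each $e\in\Phi$. It dominates $T_0$.

A \emph{chain} of \emph{order} $k\le K$ is a pair $(Z,I)$, where $Z$ is a node set of a generated matched set and $I$ is a band, such that
\begin{enumerate}[(C1)]
\item $\rho_{T'}(Z,J)=k$ for all bands $J\subseteq I$;
\item for each $i\in I$, the difference $\rank T'[Z_i]-\rank T_0[Z_i]$ equals the number of edges of $\Phi$ inside $Z_i$.
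\end{enumerate}
The edges of $\Phi$ inside $Z_I$ are its \emph{marks}. As $\rho_{T_0}(Z,i)\ge0$, each level has at most $k$ marks. In particular, a chain of order $0$ has none.

\begin{claim}\label{clm:first}
If $I$ is the smallest band containing the levels of $H$, then $(V,I)$ is a chain with $|\Phi|$ marks.
\end{claim}
\begin{proof}
The coefficient of $\prod_e y_e$ shows that $T'[H]$ is nonsingular. For $i\in J$, equation~\eqref{eq:rho} and Lemma~\ref{lem:levels} give
\[
0\le\rho_{T'}(H,J)\le\rho_{T'}(H,i)\le\rho_{T_0}(H,i)+|\Phi_i|=0 .
\]
This proves (C2). It also proves (C1), because $\rho_{T'}(V,J)=\rho_{T'}(H,J)+|S^-|$.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $(Z,I)$ be a chain of order $k$. Let $U$ be convex in $Z$ and contain $e^+$ for $m\ge\Lambda^2$ marks $e$. Then for some $J\subseteq I$, the pair $(U,J)$ is a chain of order at most $k$ with at least $m/\Lambda^2$ marks.
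\end{lemma}
\begin{proof}
First consider a partition of $Z$ into node sets $L,R$ with no arc from $R$ to $L$. Let $B=T'[Z]^{-1}$. Choose a nonsingular $k\times k$ submatrix $B[P,Q]$ with $P$ below and $Q$ above $I$. Put $\alpha_u=B[u,Q]B[P,Q]^{-1}$ and $\gamma_v=B[P,v]$. By (C1) and~\eqref{eq:rho}, we have $B[u,v]=\alpha_u\gamma_v$ whenever $\lambda(u)<i<\lambda(v)$ for some $i\in I$.

For $Y\in\{L,R\}$ consider the spaces
\[
\mathcal A_Y(i)=\operatorname{span}\{\alpha_u:u\in Y^-_{<i}\},\qquad
\mathcal C_Y(i)=\operatorname{span}\{\gamma_v:v\in Y^+_{>i}\}.
\]
Each is monotone in $i$ and has dimension at most $k$. Call $i\in I$ \emph{regular} if $i+1\in I$ and none of the four spaces changes from $i$ to $i+1$. At most $4k+1$ levels are not regular, and the regular levels form at most $4k+1$ runs. By (F1), $\rho_{T'}(Y,[i,j])$ is the rank of the pairing between $\mathcal A_Y(i)$ and $\mathcal C_Y(j)$. So $L$ and $R$ satisfy (C1) on each run.

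Let $i$ be regular. We have $B[R^-,L^+]=0$ and
\[
B[L^-,R^+]=-B[L^-,L^+]\;T'[L^+,R^-]\;B[R^-,R^+].
\]
Each edge $e$ satisfies $\lambda(e^+)>i$ or $\lambda(e^-)<i+1$. Hence $B[L^-_{<i},R^+_{>i+1}]$ is a sum of two matrices: one has its columns in the column space of $B[L^-_{<i},L^+_{>i}]$, and the other has its rows in the row space of $B[R^-_{<i+1},R^+_{>i+1}]$. Therefore
\[
k=\rho_{T'}(Z,[i,i+1])\le\rho_{T'}(L,i)+\rho_{T'}(R,i+1)=\rho_{T'}(L,i)+\rho_{T'}(R,i).
\]
Let $q$ count the marks of level $i$ that lie inside $L$ or inside $R$. Then
\[
\rank T'[Z_i]\le\rank T'[L_i]+\rank T'[R_i]\le\rank T_0[L_i]+\rank T_0[R_i]+q\le\rank T_0[Z_i]+q ,
\]
where the last step uses the block triangular form. By (C2), equality holds throughout and $q$ counts all marks of level $i$. Thus $L$ and $R$ satisfy (C2) on each run, and no mark in a run joins them.

Of any $m'\ge\Lambda$ given marks, some run contains at least $(m'-(4K+1)K)/(4K+1)\ge m'/\Lambda$. Apply this first with $R$ the set of nodes reachable from $U$ in $Z$. Then apply it to the partition of $R$ into $U$ and $R\setminus U$, which is allowed by convexity.
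\end{proof}

The next lemma finds a region that keeps many marks and stays on one side of a given level.

\begin{lemma}\label{lem:region}
Let $(X,I)$ be a chain, where $X$ is a generated matched set. Let $Z$ be a region of $X$, and let $(Z,J)$, $J\subseteq I$, be a chain with $m\ge\Lambda^8$ marks. For each $g\in I\setminus J$ there are a region $U\subseteq Z$, a band $J'\subseteq J$ and a node set $F$ such that:
\begin{itemize}
\item $(U,J')$ is a chain with at least $m/\Lambda^8$ marks;
\item $F$ has no vertex on the levels of $J'$, and $U$ is convex in $Z\setminus F$;
\item $\lambda\le g$ on $U$ if $g>\max J$, and $\lambda\ge g$ on $U$ if $g<\min J$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:local} to $g$ and the block that defines $Z$. Some band in $J$ avoids $F$ and has at least $(m-\Lambda K)/\Lambda\ge m/\Lambda^2$ marks. On this band $Z\setminus F$ is a chain, since deleting $F$ lowers each value of $\rho$ by the number of nodes of $Z\cap F$ that cross the band. Each set $Z\cap Y_j$ is convex in $Z\setminus F$. By Lemma~\ref{lem:convex}, one of them, say $Z'=Z\cap Y_j$, is a chain with at least $m/\Lambda^5$ marks on a smaller band $J''$.

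Let $k'$ be its order. Take a non-zero $k'\times k'$ minor of $T'[Z']^{-1}$ with rows below and columns above $J''$. If $e$ is a mark on level $i$, then setting $y_e=0$ keeps $T'[Z']$ nonsingular and, by (C2), lowers $\rho_{T'}(Z',i)$. So the minor vanishes, and one of its entries depends on $y_e$. Some entry $(s^-,t^+)$ therefore depends on $y_e$ for at least $m/\Lambda^6$ marks $e$. By (F1), these marks lie in $U=[s,t]_{Y_j}$.

Since $s,t\in Z$, we have $U\subseteq Z'$, and $U$ is convex in $Z'$. Lemma~\ref{lem:convex} now gives $J'$. Finally, $s^-$ lies below $J''$, $t^+$ lies above it, and no path in $Y_j$ crosses $g$. This gives the last property.
\end{proof}

\subsection{Reducing the order}

Put $\delta=\frac12(\log n)^{-1/10}$ and $\Xi=\Lambda^{9(2+(\ln K)/\delta)}$.

\begin{lemma}\label{lem:order}
Let $X$ be a matched set of generation less than $d$, and let $(X,I)$ be a chain of order $k_0$ with $m\ge\Xi$ marks. Then some successor $X'$ of $X$ has a chain $(X',I')$ of order at most $2\delta k_0$ with at least $m/\Xi$ marks.
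\end{lemma}
\begin{proof}
We keep a region $Z$ and a chain $(Z,J)$ of order $k\le k_0$, starting with $(X,I)$. Choose levels $g<g'$ that split the rest of $J$ into bands $J_1,J_2,J_3$, each with at least a quarter of the marks. This is possible because a level has at most $K$ marks. Apply Lemma~\ref{lem:region} to $J_1$ and $g$, and to $J_3$ and $g'$. We get chains $(U,J_U)$ and $(W,J_W)$ of orders $k_U$ and $k_W$, with $\lambda\le g$ on $U$ and $\lambda\ge g'$ on $W$.

If one of these orders is less than $(1-\delta)k$, we continue with that chain in place of $(Z,J)$. This divides the number of marks by at most $\Lambda^9$. It happens at most $(\ln K)/\delta$ times, because a chain with a mark has positive order. So we may assume that $k_U,k_W\ge(1-\delta)k$.

We show that $Z$ has a linkage of $k_U+k_W-k$ paths from $U$ to $W$. Choose $i\in J_U$ and $j\in J_W$. Let $A$ arise from $T'[Z]$ by setting to zero all arcs that do not have both ends in the band $[i,j]$. A node with a vertex outside this band has only its own entry in the row or column of that vertex. Expanding along these lines shows that $A$ is nonsingular. By~\eqref{eq:rho}, the matrix
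\[
\Theta=A^{-1}[Z^-_{<i},Z^+_{>j}]
\]
and the wider matrix $A^{-1}[Z^-_{<i},Z^+_{>i}]$ both have rank $k$. So they have the same linear dependencies among their rows.

By~\eqref{eq:nullity}, the rank of $A^{-1}[U^-_{<i},Z^+_{>i}]$ depends only on the rows of $A$ of level at most $i$. It is thus unchanged if we keep only the arcs inside level $i$; the resulting matrix is again nonsingular. These arcs avoid the set $F$ of Lemma~\ref{lem:region}, so $U$ is convex with respect to them. By (F1) the rank is at least $\rho_{T'}(U,i)=k_U$. Hence the rows of $\Theta$ in $U$ have rank at least $k_U$. Symmetrically, its columns in $W$ have rank at least $k_W$. By the Frobenius rank inequality, their common submatrix has rank at least $k_U+k_W-k$, and (F2) gives the linkage.

The computed linkage from $U$ to $W$ in $Z$ therefore has $q\ge(1-2\delta)k$ paths. Switching it removes $q$ vertices of $Z^-$ below $J_2$ and $q$ vertices of $Z^+$ above $J_2$. This lowers $\rho$ by $q$ on every band in $J_2$ and changes no vertex on these levels. The successor is thus a chain of order $k-q\le2\delta k$ on $J_2$.
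\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tests}(b)]
Suppose that $|\Phi|\ge\Xi^d$. Starting from Claim~\ref{clm:first}, apply Lemma~\ref{lem:order} $d$ times. We get a chain with a mark and of order at most $K(\log n)^{-d/10}<1$, which is impossible. Hence
\[
|\Phi|<\Xi^d=2^{O((\log n)^{1/10}(\log\log n)^2)}\le\mu_0 .\qedhere
\]
\end{proof}

\section{One Matrix for All Nearby Graphs}\label{sec:static}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Find a perfect matching $N$ and compute $T_0$. Let $T_1$ arise from $T_0$ by applying $\sharp$ a constant number $r$ of times, where $b^r>\Lambda^5$. By Lemma~\ref{lem:tests}(a), Lemma~\ref{lem:sharp} and~\eqref{eq:nullity}, every linkage of $\Lambda^8$ paths, with first nodes $U$ and last nodes $W$, satisfies
\begin{equation}\label{eq:large}
\rank T_1^{-1}[U^-,W^+]\ge K .
\end{equation}

Let $|S^+|=|S^-|<K$, and suppose that $H=V\setminus S$ has a perfect matching. By Lemma~\ref{lem:tests}(b) and domination, $\mu(T_1,H)\le\mu_0$. Take the level function of Section~\ref{sec:iso} for $T_1$ and $H$, and extend it to $V$ as before. For every level $i$ of $H$, Lemma~\ref{lem:levels} gives
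\[
\rho_{T_1}(V,i)=\rho_{T_1}(H,i)+|S^-|<K .
\]

We claim that all levels are thin. Let $N_i$ consist of the edges of $N$ inside $H_i$. Then $|N_i|\le\rank T_1[H_i]$. If level $i$ is not thin, $\Gamma[H_i]$ contains at least $\mu_0\ge\Lambda^8$ disjoint $N_i$-augmenting paths. Each runs from a vertex $u^+$ with $\lambda(u^-)<i$ to a vertex $v^-$ with $\lambda(v^+)>i$. So they give a linkage whose paths all cross $i$. By~\eqref{eq:large} and~\eqref{eq:rho} we get $\rho_{T_1}(V,i)\ge K$, a contradiction. Lemma~\ref{lem:sharp} now shows that $T_1^\sharp[H]$ is nonsingular.

Next let $S$ be any set of at most $\log^c n$ vertices. Comparison with $N$ shows that a maximum matching of $\Gamma-S$ leaves at most $|S|$ vertices exposed. Adding them to $S$ gives a set of the kind just treated. Hence $\rank T_1^\sharp[V\setminus S]=\nu(\Gamma-S)$.

The minors of $T_1^\sharp$ are integer polynomials in constantly many indeterminates $x_0,x_1,\dots$. For some $D=n^{O(1)}$, each has degree less than $D$ and coefficients of absolute value less than $2^{D-1}$. The substitution $x_j=2^{D^{j+1}}$ keeps every non-zero minor non-zero and produces integers of polynomial length. This gives $T$. The constant $c$ affects only the polynomial size and the number of times that fixed $\NC$ procedures are composed, so the exponent of the depth does not depend on it.
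\end{proof}

\section{Maximum Cardinality Matching in $\DynFOar$}\label{sec:dyn}

Let $\kappa=O(\frac{\log n}{\log\log n})$ bound the number of changes per step. As in~\cite{San07}, we read the matching number from a small submatrix of a precomputed inverse. We need only a simple case of rank maintenance under bulk changes (cf.~\cite{DGJMST21}).

\begin{lemma}\label{lem:rank}
Let $p=n^{O(1)}$ be prime. Suppose that a matrix over $\mathbb F_p$ is initially zero, receives $O(\kappa)$ new rows and columns per step, and always has polylogarithmic dimensions. Then its rank can be maintained by $\FOar$ updates.
\end{lemma}
\begin{proof}
Store a nonsingular submatrix of maximum size and its inverse. After a step, compute its Schur complement, using sums of polylogarithmic length. The complement is zero where old rows meet old columns, so it has rank $O(\kappa)$. It has $(\log n)^{O(\kappa)}=n^{O(1)}$ submatrices of dimension $O(\kappa)$. Compute all their determinants and add the first nonsingular one of maximum size to the stored submatrix. Cramer's rule and the block inversion formula give the new inverse.
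\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the muddling technique of~\cite{DMSVZ19}. Its version for bulk changes~\cite{DKMTVZ20} assumes that the query is in $\mathsf{NL}$, so we treat the first steps separately.

\emph{Precomputation.} Let $G$ be the current graph, with $n$ vertices per side and $\nu(G)=\nu_0$. Let $\Delta$ be a polylogarithmic bound on the number of changes to be handled. Build $\Gamma$ as follows.
\begin{itemize}
\item Add $\Delta$ isolated vertices to each side of $G$. Then add $n+\Delta-\nu_0$ \emph{dummy} vertices to each side, adjacent to all $n+\Delta$ vertices of the other side.
\item Replace each edge of $G$ by a path of length three.
\item For each possible edge, add $\Delta$ further such paths between its ends, and attach a pendant vertex to each of their inner vertices.
\end{itemize}
A maximum matching of $G$ extends to a perfect matching of $\Gamma$. Compute the matrix $T$ of Theorem~\ref{thm:static} for deletions of $4\Delta$ vertices. Compute $T^{-1}$ modulo each prime up to a sufficiently large polynomial bound for which it exists.

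\emph{Changes.} Initially let $S$ consist of $\Delta$ dummies from each side. To insert an edge, put the two pendant vertices of an unused path for it into $S$. To delete an edge, put the two inner vertices of its current path into $S$. Thus $S$ only grows, and $|S|\le4\Delta$.

Let $G'$ be the changed graph. The number of vertices exposed by a maximum matching is not affected by subdividing an edge twice, or by deleting both ends of a pendant edge. So it is the same for $\Gamma-S$ as for the padded graph $G'$ with $n-\nu_0$ dummies per side. As $\nu(G')\le\nu_0+\Delta$, the latter graph has matching number $\nu(G')+2(n-\nu_0)$, which leaves $\nu_0+\Delta-\nu(G')$ exposed vertices per side. By Theorem~\ref{thm:static} and~\eqref{eq:nullity},
\[
\nu(G')=\nu_0+\Delta-|S^+|+\rank T^{-1}[S^-,S^+].
\]
In particular this submatrix is initially zero. Lemma~\ref{lem:rank} maintains its rank modulo each prime. The maximum of these ranks is its rational rank, because $\det T$ and any one non-zero minor of $T$ have only polynomially many prime factors.

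\emph{Scheduling.} The precomputation takes at most $D=\lceil\log^{d_1}n\rceil$ first-order iterations, where $d_1$ does not depend on the exponent of $\Delta$. Choose $\Delta=\lceil\log^{d_1+1}n\rceil\ge2D\kappa$. At each step, start a thread on the current graph. It spends $D$ steps on the precomputation and records the incoming changes. During the next $D$ steps it processes two recorded batches per step. It has then caught up, gives the answer, and ends. There are $O(D)$ threads at any time, so one additional coordinate in each relation distinguishes them.

\emph{The first $2D$ steps.} Only $m=\log^{O(1)}n$ vertices are touched in these steps. Number them in order of appearance. By~\cite{FGT16}, there are $m^{O(\log m)}$ weight functions, bounded by $m^{O(\log m)}$, such that each bipartite graph on $m$ vertices that has a perfect matching has a unique lightest one under one of them. Each function concatenates $O(\log m)$ functions $e\mapsto2^e\bmod r$ with $r=m^{O(1)}$, so the family is definable in $\FOar$.

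Fix a prime $p$ between $n$ and $2n$. For every function $w$ and every $z\in\mathbb F_p$, consider the matrix with entry $z^{w(e)}$ on each present edge. The maximum of their ranks is the matching number. Indeed, for an isolating $w$, the minor on the vertices of a maximum matching is a non-zero polynomial in $z$ of degree $n^{o(1)}$. Each step adds $O(\kappa)$ terms of rank one to such a matrix. After $j$ terms it equals a product $LR$ with inner dimension $j$, and
\[
\rank\begin{pmatrix}0&L\\R&\mathrm{Id}_j\end{pmatrix}=j+\rank LR .
\]
Lemma~\ref{lem:rank} applies to the matrix on the left.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a), run the program on all graphs obtained by deleting at most two vertices. An edge lies in a maximum matching if and only if deleting its ends lowers $\nu$ by exactly one. Let $A$ be the set of vertices of $V^+$ whose deletion leaves $\nu$ unchanged. By the proof of K\H{o}nig's theorem, $V^+\setminus A$ and the neighbours of $A$ form a minimum vertex cover.

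For (b), create two nodes $e_1,e_2$ for each possible edge $e$. Add the arc $e_1\to e_2$ when $e$ is present, and the arc $e_2\to f_1$ whenever $f$ starts where $e$ ends. Let $U$ consist of the nodes $e_1$ with $e$ leaving $s$, and $W$ of the nodes $e_2$ with $e$ entering $t$. We want the size of a maximum linkage from $U$ to $W$. If $\Gamma$ is the bipartite graph with these nodes and arcs, this size is $\nu(\Gamma-U^--W^+)+|U|+|W|$ minus the number of nodes. Each input change alters one edge of $\Gamma$, so the threads apply. During the first $2D$ steps, use only the nodes of edges inserted so far. A step then changes $O(\kappa)$ rows and columns of a matrix of polylogarithmic size, which is all that the last part of the preceding proof requires.

The last query is obtained by comparing $2\nu$ with a counter for the non-isolated vertices. It is weakly domain independent, and for such queries $\DynFOar$ and $\DynFO$ coincide under single changes~\cite{DKMSZ18}.
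\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that the size of a maximum bipartite matching, and with it the value of a unit-capacity flow, can be maintained by uniform first-order updates on arbitrary inputs. Three questions remain open. The first is whether a maximum matching itself can be maintained. The second is whether the advice can also be removed for non-bipartite graphs; both Proposition~\ref{prop:nc} and our level functions use bipartiteness. The third is whether polylogarithmically many changes per step can be handled. Theorem~\ref{thm:static} already supports them, so it would suffice to extend Lemma~\ref{lem:rank}.

\begin{thebibliography}{99}\small
\bibitem{BIS90} D. A. M. Barrington, N. Immerman, H. Straubing. On uniformity within $\NC^1$. \emph{JCSS} 41, 1990.
\bibitem{Bou85} J. Bourgain. On Lipschitz embedding of finite metric spaces in Hilbert space. \emph{Israel J. Math.} 52, 1985.
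\bibitem{CGGRT26} A. Chatterjee, S. Ghosh, R. Gurjar, R. Raj, T. Thierauf. Bipartite matching is in NC. Preprint, 2026.
\bibitem{DGJMST21} S. Datta, C. Gupta, R. Jain, A. Mukherjee, V. R. Sharma, R. Tewari. Dynamic meta-theorems for distance and matching. arXiv:2109.01875, 2021.
\bibitem{DKMSZ18} S. Datta, R. Kulkarni, A. Mukherjee, T. Schwentick, T. Zeume. Reachability is in DynFO. \emph{J. ACM} 65, 2018.
\bibitem{DKMTVZ20} S. Datta, P. Kumar, A. Mukherjee, A. Tawari, N. Vortmeier, T. Zeume. Dynamic complexity of reachability: how many changes can we handle? \emph{ICALP}, 2020.
\bibitem{DMSVZ19} S. Datta, A. Mukherjee, T. Schwentick, N. Vortmeier, T. Zeume. A strategy for dynamic programs: start over and muddle through. \emph{LMCS} 15, 2019.
\bibitem{DMVZ18} S. Datta, A. Mukherjee, N. Vortmeier, T. Zeume. Reachability and distances under multiple changes. \emph{ICALP}, 2018.
\bibitem{FGT16} S. Fenner, R. Gurjar, T. Thierauf. Bipartite perfect matching is in quasi-NC. \emph{STOC}, 2016.
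\bibitem{Fuj05} S. Fujishige. \emph{Submodular Functions and Optimization}. 2nd edition, Elsevier, 2005.
\bibitem{Gee99} J. F. Geelen. Maximum rank matrix completion. \emph{Linear Algebra Appl.} 288, 1999.
\bibitem{GT17} R. Gurjar, T. Thierauf. Linear matroid intersection is in quasi-NC. \emph{STOC}, 2017.
\bibitem{HAB02} W. Hesse, E. Allender, D. A. M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. \emph{JCSS} 65, 2002.
\bibitem{HSW25} G. Hoppenworth, T. Saranurak, B. Wang. Near-optimal fault-tolerant strong connectivity preservers. arXiv:2510.02562, 2025.
\bibitem{Imm99} N. Immerman. \emph{Descriptive Complexity}. Springer, 1999.
\bibitem{KRV09} R. Khandekar, S. Rao, U. Vazirani. Graph partitioning using single commodity flows. \emph{J. ACM} 56, 2009.
\bibitem{KS26} S. Kopparty, S. Saraf. On the CGGRT criterion for detecting bipartite perfect matchings in NC. arXiv:2607.15554, 2026.
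\bibitem{LLR95} N. Linial, E. London, Y. Rabinovich. The geometry of graphs and some of its algorithmic applications. \emph{Combinatorica} 15, 1995.
\bibitem{LMPSZ18} D. Lokshtanov, P. Misra, F. Panolan, S. Saurabh, M. Zehavi. Quasipolynomial representation of transversal matroids with applications in parameterized complexity. \emph{ITCS}, 2018.
\bibitem{LPS25} Y. Long, S. Pettie, T. Saranurak. Connectivity labeling schemes for edge and vertex faults via expander hierarchies. \emph{SODA}, 2025.
\bibitem{Lou10} A. Louis. Cut-matching games on directed graphs. Preprint, 2010.
\bibitem{MPRS20} P. Misra, F. Panolan, M. S. Ramanujan, S. Saurabh. Linear representation of transversal matroids and gammoids parameterized by rank. \emph{Theoret. Comput. Sci.} 818, 2020.
\bibitem{Mur00} K. Murota. \emph{Matrices and Matroids for Systems Analysis}. Springer, 2000.
\bibitem{PI97} S. Patnaik, N. Immerman. Dyn-FO: a parallel, dynamic complexity class. \emph{JCSS} 55, 1997.
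\bibitem{PV26} A. Pavan, N. V. Vinodchandran. $\mathrm{LogCFL}=\mathrm{UAux}(O(\log n),\mathrm{poly}(n))$. arXiv:2611.30892, 2026.
\bibitem{San07} P. Sankowski. Faster dynamic matchings and vertex connectivity. \emph{SODA}, 2007.
\end{thebibliography}

\appendix

\section{The Details from Section~\ref{sec:iso}}\label{app:iso}

Assume the hypotheses of Lemma~\ref{lem:iso}. A \emph{stage} is a pair $(\M',E')$ that has a solution. To \emph{refine} it by a weight function, take a potential $p$ from Proposition~\ref{prop:dual}, keep the tight edges, and keep the bases of maximum $p$-weight. The solutions of the new stage are the lightest solutions of the old one. We start from the refinement of $\M$ and all edges of $\Gamma[X]$ by unit weights, with potential $\pi$.

A \emph{class} is a maximal set of vertices that agree under all potentials used so far. The bases of maximum weight form a direct sum of minors, one for each value of the weight. So the matroid of every stage is linear and is a direct sum over the classes.

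An edge is \emph{live} if it lies in a solution; other edges may be discarded. All solutions have the same size, which is at most $\mu_0$. Successive refinements by weights with values in $[0,R_1],[0,R_2],\dots$ therefore select the same solutions as their lexicographic combination, a single weight function bounded by $\prod_j(\mu_0R_j+1)$.

\begin{lemma}\label{lem:narrow}
Let $2^{\sqrt{\log n}}\le m\le n^2$. One can compute in $\NC$ a list of $m^{O(1)}$ weight functions on $\{0,\dots,m-1\}$, bounded by $m^{O(1)}$, with the following property. If the edges of a stage carry distinct labels from $\{0,\dots,m-1\}$, then the lightest solutions under one of the functions are the solutions of a further stage with $m^{O(1/b)}$ live edges.
\end{lemma}
\begin{proof}
Put $C=\lceil m^{1/b}\rceil$ and $t=10b$. Note that $\mu_0,b^t\le C$.

\emph{The weights.} A \emph{seed} consists of a random prime $q\in[C^6,2C^6]$ and random $\alpha,\gamma\in\mathbb Z_q$. It \emph{samples} the label $x$ if $(\alpha x+\gamma\bmod q)<q/C$. There are $O(C^{18})$ seeds, and a label is sampled with probability at most $2/C$. A set of $C^2$ labels is missed with probability at most $2/C$. Indeed, each difference of labels has at most $b$ prime factors in the range, so the labels are distinct modulo $q$ with probability at least $1-1/C$, and then Chebyshev's inequality applies.

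Given $t$ seeds, the \emph{score} $s_j(e)$ is the number of seeds among the first $j$ that sample the label of $e$. We refine successively by
\[
u_j(e)=b^t-b^{s_j(e)}\quad(1\le j\le t),\qquad u_{t+1}(e)=2^{\mathrm{label}(e)}\bmod r ,
\]
where $r\le m^{12}$. The list consists of the lexicographic combinations for all seed sequences and all $r$. Its length and its values are $m^{O(1)}$.

\emph{Routes.} For the analysis, fix a potential for $u_j$ for every sequence of $j\le t$ seeds. Given the first $j-1$ seeds, the \emph{options} of step $j$ are the $O(C^{18})$ potentials that belong to the possible $j$-th seeds. For $0\le j\le t$, let $\calP_j$ be the set of sequences $(e_1,\dots,e_\ell)$ of at most $b+1$ edges of the stage after $j$ steps such that, for every $l<\ell$,
\begin{itemize}
\item $e_l^-$ and $e_{l+1}^+$ lie in the same class of that stage, and
\item $p(e_{l+1}^+)\le p(e_l^-)$ for every option $p$ of the steps $1,\dots,\min(j+1,t)$.
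\end{itemize}
We call these sequences \emph{routes}. The set $\calP_j$ is determined by the first $j$ seeds, is closed under taking consecutive parts, and contains $\calP_{j+1}$. The levels of the edges of a route increase by one at a time. So all routes in the set $\calP_j(e,f)$ of routes from $e$ to $f$ have the same length.

\begin{claim}
For some sequence of seeds, $|\calP_t|\le m^5$.
\end{claim}
\begin{proof}
Let $p$ be the potential used in step $j$. By telescoping, each route in $\calP_{j-1}(e,f)$ has $u_j$-weight at least $p(f^-)-p(e^+)$, and each route in $\calP_j(e,f)$ has exactly this weight. So the surviving routes maximize the sum of $b^{s_j}$ over their inner edges. There are fewer than $b$ inner edges. Hence every surviving route has an inner edge whose score $s_j$ is the largest among all inner edges of routes in $\calP_{j-1}(e,f)$.

Call the inner edges of routes in $\calP_j(e,f)$ with the largest score $s_j$ the \emph{leaders} at time $j$. Every route in $\calP_j(e,f)$ that has inner edges contains a leader. As long as such routes exist, the score of the leaders never falls, and it rises whenever a leader is sampled.

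A step is \emph{bad} for $(e,f)$ if it starts with at least $C^2$ leaders and samples none. For independent seeds, this has probability at most $2/C$ given the past. The probability that some pair has $t/2$ bad steps, or that some edge reaches score $t/2$, is at most
\[
(m^2+m)\,2^t\,(2/C)^{t/2}<1 .
\]
Fix seeds for which neither happens. If the routes in $\calP_t(e,f)$ have inner edges, then at some time there were fewer than $C^2$ leaders, since otherwise their score would exceed $t/2$. So fewer than $C^2$ edges meet the interiors of all these routes. Splitting at such an edge and using induction gives $|\calP_t(e,f)|\le C^{2\ell}$ for routes with $\ell$ inner edges. Thus $|\calP_t|\le m^2C^{2b}\le m^5$.
\end{proof}

Fix these seeds. Distinct routes have distinct edge sets, and so distinct sums of $2^{\mathrm{label}}$. The product of the differences of these sums has at most $m^{11}$ bits. Choose $r\le m^{12}$ that does not divide it. Then all routes in $\calP_t$ have distinct $u_{t+1}$-weights.

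\emph{Anchors.} From now on, classes, bases and solutions refer to the final stage. Fix a solution $\Phi_0$ and put $\beta_0=\beta(\Phi_0)$. A \emph{transition} is a pair $(v,v')\in X^-\times X^+$ in one class such that $\beta_0-v+v'$ is a base. We declare three kinds of classes to be \emph{anchors}.

First, take the at most $2\mu_0$ classes that contain a vertex of $\Phi_0$.

Second, for each option $p$ of each step $j$, take all other classes that contain a transition with $p(v')>p(v)$. Suppose there are $a$ of them, and let $u$ be the weight function of this option. Performing one such exchange in each class gives a base $\beta$, by the direct sum structure. It is also a base of the stage before step $j$. In that stage the maximum $p$-weight of a base is $p(X^-)$ minus the minimum $u$-weight of a solution, and $u\ge0$. So
\[
p(X^-)\ \ge\ p(\beta)\ \ge\ p(\beta_0)+a\ \ge\ p(X^-)-u(\Phi_0)+a ,
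\]
and $a\le\mu_0b^t$.

Third, consider a thin level $i$ that carries live edges. By Lemma~\ref{lem:levels} there are at most $\mu_0$ such levels, and $\rho_T(X,i)\ne0$ for each. Choose a maximal set of live edges on level $i$ whose ends lie in pairwise distinct classes, and take these classes. In each of them, replace $\beta_0$ by $\beta(\Phi)$ for a solution $\Phi$ that contains the chosen edge. The resulting base has maximum $\pi$-weight in $\M$. It contains $e^+$ and omits $e^-$ for each chosen edge $e$. By Lemma~\ref{lem:levels}, $\Gamma[X_i]$ has a matching of size $\rank T[X_i]$ that avoids the ends of all chosen edges. As the level is thin, at most $\mu_0$ edges were chosen.

In total there are $O(\mu_0+tC^{18}\mu_0b^t+\mu_0^2)=C^{O(1)}$ anchors.

\emph{Counting live edges.} Let $e$ lie in a solution $\Phi$. On a class that is not an anchor, $\beta_0$ consists of all vertices from $X^-$, and $\beta(\Phi)$ arises by removing those of $\Phi^-$ and adding those of $\Phi^+$. By base exchange, each vertex of $\Phi$ in this class belongs to a transition in $\Phi^-\times\Phi^+$. Extend $e$ in both directions by edges of $\Phi$, along such transitions, until both ends lie in anchors. This terminates because levels increase along the sequence.

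By maximality, every live edge on a thin level has an end in an anchor. So no inner edge of the sequence lies on a thin level, and the sequence has at most $b+1$ edges. Its transitions avoid the anchors of the second kind, so it belongs to $\calP_t$. Its $u_{t+1}$-weight is the difference of the last potential between its two end classes. Hence each ordered pair of anchors accounts for at most one such sequence. There are therefore $(b+1)C^{O(1)}=m^{O(1/b)}$ live edges.
\end{proof}

\begin{proposition}[\cite{GT17}]\label{prop:gt}
On $m$ elements there is an explicit list of $2^{O(\log^2m)}$ weight functions, bounded by $2^{O(\log^2m)}$, such that any two linear matroids with a common base have a unique lightest common base under one of them. Each is a lexicographic combination of $O(\log m)$ functions $x\mapsto2^x\bmod r$ with $r=m^{O(1)}$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
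Number the edges of $\Gamma$ and apply Lemma~\ref{lem:narrow} with $m=n^2$. If $m'$ edges remain live, their numbers are distinct modulo some $r=O(m'^2\log n)$. Try all such $r$, use the residues as labels, and repeat. Each round replaces $m$ by $\max(m^{O(1/b)},2^{\lceil\sqrt{\log n}\rceil})$. After five rounds we have $m=2^{\lceil\sqrt{\log n}\rceil}$.

In the matroid of the resulting stage, delete the vertices of $X^+$ and contract the vertices of $X^-$ that meet no live edge. Replace each remaining vertex of $X^+$ by parallel copies $e'$, and each remaining vertex of $X^-$ by series copies $e''$, one for each live edge $e$ at the vertex. Then $\{e':e\in\Phi\}\cup\{e'':e\notin\Phi\}$ is a base if and only if $\Phi$ is a solution. So the solutions are the common bases of this matroid and the partition matroid of the pairs $\{e',e''\}$. Unused labels can be padded with loops.

Apply Proposition~\ref{prop:gt} to these $2m$ elements. A weight function $\omega$ on them gives the edge weights $\omega(e')-\omega(e'')$, which we shift to be non-negative. As $2^{O(\log^2m)}=n^{O(1)}$, the lexicographic combinations of all choices in the six rounds form the required list.
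\end{proof}

\section{The Details from Section~\ref{sec:tests}}\label{app:diss}

To prove Lemma~\ref{lem:diss}, we show how to split one block $Y$. Every linkage computed below is added to the list. Put $t=\Theta(\log^3n)$, with a sufficiently large constant, and $\eta=1/(8t)$. Call a node set \emph{concentrated} if its vertices meet $O(Kt^2)$ levels of $I$ whenever the hypothesis of Lemma~\ref{lem:diss} holds.

\begin{lemma}\label{lem:game}
Given a set $A\subseteq Y$ of $2r\geq2$ nodes, one can find in $\NC$ either
\begin{enumerate}[(i)]
\item a partition of $A$ into halves $A_1,A_2$ and a set of fewer than $(1-\eta)r$ nodes that meets all paths from $A_1$ to $A_2$ in $Y$, or
\item a concentrated subset of $A$ with at least $r$ nodes.
\end{enumerate}
\end{lemma}
\begin{proof}
We keep a doubly stochastic $A\times A$ matrix $F$, initially the identity. Let $f_v$ be its columns, and let $\Psi=\sum_v\|f_v-\frac1{2r}\mathbf1\|^2$. Then $\sum_{u,v}\|f_u-f_v\|^2=4r\Psi$.

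\emph{Candidate partitions.} We use Bourgain's embedding with pairwise independent samples~\cite{Bou85,LLR95}. Let $J=\lceil\log n\rceil+1$. Choose $j\in\{1,\dots,J\}$ at random, sample a pairwise independent set $R\subseteq A$ of density $2^{-j-2}$, and put $\varphi(u)=\min_{v\in R}\|f_u-f_v\|$. Put $\varphi=0$ if $R$ is empty.

For a pair $u,v$, let $r_j$ be the least radius at which the closed balls around $f_u$ and $f_v$ both contain at least $2^j$ columns, capped at $\|f_u-f_v\|/3$. If $r_j>r_{j-1}$, then one open ball of radius $r_j$ has fewer than $2^j$ columns, and the other closed ball of radius $r_{j-1}$ has at least $2^{j-1}$. With probability at least $\frac18\cdot\frac58$, the sample misses the former and meets the latter. In that case $|\varphi(u)-\varphi(v)|\ge r_j-r_{j-1}$. By Cauchy--Schwarz and averaging, one of the polynomially many functions $\varphi$ satisfies
\[
\sum_{u,v}(\varphi(u)-\varphi(v))^2=\Omega(r\Psi/\log^2n).
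\]
The candidates are the partitions of $A$ into halves at the medians of these functions.

\emph{One round.} For each candidate compute maximum linkages in $Y$ in both directions. If one has fewer than $(1-\eta)r$ paths, Menger's theorem gives (i). Otherwise extend the map from first nodes to last nodes to a permutation $\sigma$ that exchanges the halves. This adds at most $2\eta r$ \emph{fake} pairs. Replace $F$ by $F(\mathrm{Id}+\Pi_\sigma)/2$, where $\Pi_\sigma$ is the permutation matrix, for the candidate that lowers $\Psi$ most. For the function $\varphi$ above, with median $\bar\varphi$, the decrease is
\[
\tfrac14\sum_u\|f_u-f_{\sigma(u)}\|^2\ \ge\ \tfrac14\sum_u(\varphi(u)-\varphi(\sigma(u)))^2\ \ge\ \tfrac12\sum_u(\varphi(u)-\bar\varphi)^2=\Omega(\Psi/\log^2n).
\]
After $t$ rounds, every entry of $F$ is therefore at most $1.1/(2r)$.

Let $F'\le F$ be the same product with the fake pairs left out of each $\Pi_\sigma$. It loses total mass at most $t\eta r=r/8$. Call a node \emph{good} if both its row sum and its column sum in $F'$ are at least $3/4$. At least $r$ nodes are good.

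\emph{The good nodes are concentrated.} Let the \emph{position} of $v$ be $\lambda(v^-)$, truncated to the range $[\min I-1,\max I+1]$, and let $g$ be an integer median of the positions in $A$. A good node of position less than $g-t$ sends mass at least $3/4-0.55=1/5$ to positions at least $g$. Each trajectory of this mass has $t$ steps. So one of its steps jumps over one of the $t$ levels $g-t,\dots,g-1$, all of which lie in $I$. That step follows a linkage path crossing the level. For a fixed round and level there are at most $2K$ such paths, each carrying mass at most $1/2$. Hence at most $5Kt^2$ good nodes have position less than $g-t$. Using column sums, the same bound holds for positions greater than $g+t$.

Consider the other good nodes. Their vertices in $I$ lie on the levels $g-t,\dots,g+t+1$, unless the node itself crosses the level $g+t+1\in I$. At most $K$ nodes do so. This proves (ii).
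\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diss}]
We keep sets $S,A\subseteq Y$ such that all strongly connected components of $Y\setminus(S\cup A)$ have at most $|Y|/2$ nodes. Initially $S=\emptyset$ and $A=Y$. In each iteration, move one node from $A$ to $S$ if $|A|$ is odd. If $A$ is still non-empty, apply Lemma~\ref{lem:game}.

In case (ii), move the concentrated set from $A$ to $S$. In case (i), let $Q$ be the separating set, let $R_1$ be the set of nodes reachable from $A_1\setminus Q$ in $Y\setminus Q$, and let $R_2=Y\setminus(Q\cup R_1)$. Choose $j$ with $|R_j|\le|Y|/2$ and replace $A$ by $A_{3-j}\cup Q$. Each new component lies in $R_j$, or lies in $R_{3-j}$ and avoids the old set $A$. So the invariant is preserved.

Each iteration multiplies $|A|$ by at most $1-\eta/2$. After $O(\log^4n)$ iterations $A$ is empty, and $S$ is a union of $O(\log^4n)$ concentrated sets. Take $S$ as the separator. Order the components of $Y\setminus S$ topologically. Let $Y_1$ be the shortest prefix with at least $|Y|/4$ nodes, or all of $Y\setminus S$ if there is none, and let $Y_2$ be the rest. Both have at most $\frac34|Y|$ nodes. Treating the blocks of each depth in parallel gives an $\NC$ algorithm.
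\end{proof}

\end{document}
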